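\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\brank}{\underline{R}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the Exact Complexity of Empirical Risk Minimization:\\
Kernel Methods Require $n^{9/4}$ Operations, Even on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The textbook way to train a kernel machine on $n$ examples is to build the kernel matrix and solve a linear system. Known lower bounds for general algorithms are quadratic, are conditional, and need growing dimension. We prove that the textbook way is optimal for exact computation. On a real RAM with randomness, floor, square roots, exponentials and logarithms, Gaussian kernel ridge regression requires $\Omega(n^\omega)$ operations, where $\omega=9/4$ is the exponent of matrix multiplication. The bound is unconditional. It holds for almost every data set in every dimension, including dimension one, where the input consists of only $O(n)$ numbers. We obtain the same bound for kernel SVMs and kernel PCA. If the exponential is the only elementary function available, then $\Omega(n^\omega)$ operations are needed even to approximate, within any factor, the optimal loss of the final layer of a sigmoid network with two inputs. Finally, a batch gradient for $n$ sigmoid units and $m$ examples needs exactly $nm$ calls to elementary functions. These results count operations on real numbers; they are not bounds on bit complexity.
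\end{abstract}

\section{Introduction}

Fitting a model by minimizing its loss on a training set, known as empirical risk minimization (ERM), is the basic computational task of supervised learning. For kernel ridge regression and Gaussian process regression, the standard exact algorithm writes down an $n\times n$ kernel matrix and solves a linear system. With fast linear algebra this takes $n^{\omega+o(1)}$ operations. That is far more than the length of the input. For points on the line, the kernel matrix has only $n$ parameters, and systems with Toeplitz, Vandermonde or Cauchy matrices, which also have $O(n)$ parameters, can be solved in nearly linear time. So we ask:

\begin{center}
\emph{How many operations does it take to train a kernel machine?}
\end{center}

Backurs, Indyk and Schmidt~\cite{BIS17} gave evidence that no algorithm is much faster than quadratic. Assuming the Strong Exponential Time Hypothesis (SETH), they proved $n^{2-o(1)}$ lower bounds for high-accuracy kernel SVMs, kernel ridge regression and kernel PCA. They did the same for training the final layer of a neural network and for computing its gradient.

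Three gaps remain. First, the bounds are conditional, and SETH is now known to be false, since the weaker Exponential Time Hypothesis has been refuted~\cite{Ope26c}.\footnote{See~\cite{Fis26} for an account of this refutation and an independent one. The reductions in~\cite{BIS17} start from Orthogonal Vectors and from a closest pair problem, so they still give lower bounds if those problems are hard.} Second, the bounds are quadratic, whereas $\omega$ has recently been shown to equal $9/4$~\cite{Ope26a,Ope26b}. Third, they need the dimension to grow with $n$.

We close all three gaps for exact computation over the reals. Gaussian kernel ridge regression requires $\Omega(n^{9/4})$ operations in every dimension, for every bandwidth and regularization parameter, and on almost every data set. This matches the exponent of the upper bound. We prove similar results for each of the other problems in~\cite{BIS17}.

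The difficulty is that a matrix product cannot be encoded in the data: it has $\Theta(n^2)$ inputs, and we have only $O(n)$. Instead we look inside the algorithm. A theorem from functional transcendence shows that an exact algorithm gains nothing from the small number of parameters, because it can be converted into a computation that is valid for arbitrary matrices. A barrier argument then extracts a matrix multiplication algorithm from the converted computation.

The scope of these results should be stated plainly. They apply to algorithms whose number of operations does not depend on the precision or on the conditioning of the input. They do not apply to running times such as $T(n)\log(1/\eps)$, which are the focus of~\cite{BIS17}, and we do not settle that case. Some restriction of this kind is needed in low dimension, where the fast Gauss transform~\cite{GS91} solves well-conditioned instances approximately in nearly linear time.

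\paragraph{Paper outline.}
Section~\ref{s:background} fixes the model and Section~\ref{s:results} states our results. Section~\ref{s:krr} treats kernel ridge regression and SVMs, Section~\ref{s:pca} kernel PCA, and Sections~\ref{s:layer} and~\ref{s:grad} neural networks. The three propositions on which these sections rest are proved in the appendix.

\section{Background}\label{s:background}

\paragraph{Model of computation.}
A \emph{program} has real registers and may use arbitrary real constants. In one operation it can do arithmetic, test a sign, take a floor, access memory, draw a random real, or apply one of the \emph{elementary functions} $\sqrt{\phantom{x}}$, $\exp$, $\log$, $\sin$, $\cos$, $\arctan$. A program is \emph{exponential} if $\exp$ is the only elementary function it uses. Programs may be non-uniform.

Once the randomness is fixed, an execution follows one of countably many \emph{paths}, specified by the outcomes of the tests and floors. A path is a straight-line program, and we call its values \emph{gates}. We handle $\sqrt0$ by a sign test, so the gates are analytic near any input that follows the path. Near such an input, each elementary function can be rewritten with complex arithmetic and with complex $\exp$ and $\log$ gates: one such gate, or $\exp(\frac12\log x)$ for a square root.

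\begin{definition}
A problem \emph{requires $s$ operations almost everywhere} if, for every program and Lebesgue-almost every input, the probability that the program outputs the correct answer after fewer than $s$ operations is zero.
\end{definition}

\paragraph{Matrix multiplication.}
The rank of a trilinear form is the least number of products of three linear forms that sum to it. A form has border rank at most $R$ if it is a limit of complex forms of rank at most $R$. This condition is closed, and it is preserved under linear substitutions in each argument. Let $\brank(r)$ be the border rank of $\tr(XYZ)$ for $r\times r$ matrices.

\begin{fact}[\cite{Bin80,Ope26a,Ope26b}]\label{f:omega}
We have $\brank(r)\ge r^\omega$, and $\omega=9/4$ over $\C$.
\end{fact}

Our proofs of the $\Omega(n^\omega)$ bounds give $\Omega(n^\omega)-O(n^2)$ without using the value of $\omega$. We use the value only to drop the second term.

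\paragraph{Transcendence.}
We need one form of Ax's theorem.

\begin{fact}[\cite{Ax71}]\label{f:ax}
Let $u_1,\dots,u_k$, $k\ge1$, be holomorphic functions near a point of $\C$ such that no nontrivial rational linear combination of them is constant. Then $\C(u_1,\dots,u_k,e^{u_1},\dots,e^{u_k})$ has transcendence degree at least $k+1$ over $\C$.
\end{fact}

\section{Our contributions}\label{s:results}

All constants hidden in asymptotic notation are absolute, and $n$ is assumed to be sufficiently large.

\subsection{Kernel ERM problems}
The input is $x_1,\dots,x_n\in\R^d$, for any $d\ge1$. The kernel matrix is $K_{ij}=\exp(-C\|x_i-x_j\|_2^2)$, for any $C>0$. The labels are fixed and may be built into the program.

\subsubsection{Kernel ridge regression}
For $\lambda\ge0$ and $y\in\R^n$, kernel ridge regression asks for $\alpha=(K+\lambda I)^{-1}y$. We show that the single number $y^\T\alpha$ is already hard. For $\lambda>0$ it is the optimal value up to scaling. For $\lambda=0$ and $y=(1,\dots,1)$ it is the quantity studied in~\cite{BIS17}.

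\begin{theorem}\label{t:krr}
For every $d\ge1$, $C>0$, $\lambda\ge0$ and $y\neq0$, computing $y^\T(K+\lambda I)^{-1}y$ requires $\Omega(n^\omega)$ operations almost everywhere.
\end{theorem}

For $d\le n$, forming $K$ and solving the system takes $n^{\omega+o(1)}$ operations~\cite{BCS97}. Hence the exponent of the problem is exactly $9/4$. For exponential programs the bound holds even if the output is one bit.

\begin{theorem}\label{t:threshold}
In the same setting, consider an exponential program that decides, for all distinct points and all $z\in\R$, whether $y^\T(K+\lambda I)^{-1}y\le z$, with error probability at most $1/3$. Its worst-case running time is $\Omega(n^\omega)$.
\end{theorem}

\subsubsection{Kernel SVM}
For labels $y_i\in\{-1,1\}$, the optimal value of the hard-margin SVM without bias is
\begin{equation}\label{e:svm}
\max_{\alpha\ge0}\ \sum_i\alpha_i-\frac12\sum_{i,j}\alpha_i\alpha_jy_iy_jK_{ij}.
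\end{equation}
The \emph{support vectors} are the points with $\alpha_i>0$ at the optimum.

\begin{theorem}\label{t:svm}
On the inputs with $k$ support vectors, for $k$ sufficiently large, computing \eqref{e:svm} requires $\Omega(k^\omega)$ operations almost everywhere. We have $k=n$ whenever the points are sufficiently well separated.
\end{theorem}

\subsubsection{Kernel PCA}
Kernel PCA concerns the spectrum of $K'=\Pi K\Pi$, where $\Pi=I-\frac1n\mathbf1\mathbf1^\T$. We represent the spectrum by the characteristic polynomial, which can be computed from $K$ in $n^{\omega+o(1)}$ operations~\cite{KG85}.

\begin{theorem}\label{t:pca}
Computing the characteristic polynomial of $K'$, or just the sum of the cubes of its eigenvalues, requires $\Omega(n^\omega)$ operations almost everywhere.
\end{theorem}

\subsection{Neural network ERM problems}
Let $\sigma(u)=1/(1+e^{-u})$ and $f_\alpha(a)=\sum_{j=1}^n\alpha_j\sigma(a^\T b_j)$, with given hidden weights $b_j\in\R^d$. Training the final layer on examples $a_i\in\R^d$ with labels $y_i\in\{-1,1\}$ is the problem
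\begin{equation}\label{e:layer}
\inf_{\alpha\in\R^n}\ \sum_{i=1}^m l\bigl(y_if_\alpha(a_i)\bigr).
\end{equation}

\begin{theorem}\label{t:layer}
Let $m=n$ and $d=2$. Suppose that $\inf l=0$ and that $l(u)\ge l(0)>0$ for $u\le0$, as for the hinge, logistic and squared losses. Consider an exponential program that, on every input, approximates \eqref{e:layer} with probability at least $2/3$, either within some finite factor or within additive error $l(0)/3$. Its worst-case running time is $\Omega(n^\omega)$.
\end{theorem}

The corresponding theorem in~\cite{BIS17} is conditional and quadratic. It needs approximation factor $1+\frac1{4n}$ and superlogarithmic dimension.

\subsection{Hardness of gradient computation}
For gradients we find the exact number of calls to elementary functions.

\begin{theorem}\label{t:grad}
Let $d\ge1$ and $l'(0)\ne0$, and fix the labels. Computing the gradient of the objective in \eqref{e:layer} at $\alpha=0$ requires $nm$ calls to elementary functions, almost everywhere in $(a_1,\dots,a_m,b_1,\dots,b_n)$.
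\end{theorem}

Processing the examples one by one uses exactly $nm$ calls. So batching cannot save even one.

\subsection{Related work}
The conditional bounds of~\cite{BIS17} have been extended to other kernels, precisions and tasks~\cite{ACSS20,AA22,AG24,SSX25}, and they remain at most quadratic. Oracle bounds, such as~\cite{CMS15} for kernel entries and~\cite{DEM26} for matrix-vector products, are unconditional but restrict how the algorithm may access the data. To our knowledge, no superquadratic bound was known for kernel ERM in low dimension, even conditionally.

Many problems on matrices with independent entries are as hard as matrix multiplication~\cite{BS83,BKL91,BCS97}; see~\cite{Che26} for a recent example. The closest result to ours is due to Andrews~\cite{And22}, who builds on~\cite{AF22}. He shows that every nonzero multiple of the determinant is that hard for arithmetic circuits. After clearing denominators, this also covers circuits that solve a general linear system, so we claim no novelty for that case. These results need $\Theta(n^2)$ independent inputs. In terms of the input length $L$ they give $L^{9/8}$, whereas Theorem~\ref{t:krr} gives $L^{9/4}$. We share with Andrews the idea of using a degeneration to reach a hard tensor. Ours comes from a barrier function, which lets it handle the fractional powers that exponentials produce.

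Lower bounds from the function theory of the output go back to Shamos and Yuval~\cite{SY76} and Pippenger~\cite{Pip81}, who studied sums of square roots and other algebraic functions. Theorem~\ref{t:grad} is in that spirit. Computation trees with transcendental gates were studied in~\cite{GV96}. Lemma~\ref{l:free} below is a form of Risch's structure theorem~\cite{Ris79}, and Lemma~\ref{l:jet} is a variant of a classical argument of Baur and Strassen~\cite{BS83}.

\section{Overview of the hardness proof for kernel ridge regression and SVMs}\label{s:krr}

\paragraph{First step: forgetting the data.}
We restrict the input to a ray. The entries of $K$ then lie on a curve of the following kind.

\begin{definition}
Let $q_1,\dots,q_N$ be real polynomials in $t$ of degree at most two, no nontrivial rational combination of which is constant. Let $\rho(x)$ be either $x/(1+\lambda)$ or $1/(1+x)$. We call $v(t)=\bigl(\rho(e^{q_\ell(t)})\bigr)_{\ell\le N}$ an \emph{exponential curve}.
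\end{definition}

Consider a straight-line program whose gates are holomorphic functions of $t$ near a point. Each $\exp$ or $\log$ gate gives a pair $(u,w)$ with $w=e^u$, in which one member is its input and the other its output. Going through these gates in order, call a gate \emph{bound} if
\begin{equation}\label{e:bound}
u=c+\sum_r c_ru_r,\qquad c\in\C,\ c_r\in\Q,
\end{equation}
where $r$ ranges over the earlier free gates. Otherwise call it \emph{free}.

\begin{lemma}\label{l:free}
The function $t$ and the outputs of the free gates are algebraically independent over $\C$. Every gate is algebraic over the field generated by $t$ and the free outputs up to that gate.
\end{lemma}

\begin{proof}
The output of a bound $\log$ gate is given by \eqref{e:bound}. The output of a bound $\exp$ gate satisfies
\begin{equation}\label{e:monomial}
w^\nu=e^{\nu c}\prod_r w_r^{\nu c_r},
\end{equation}
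where $\nu$ is a common denominator of the $c_r$. The second claim follows by induction. If there are $k\ge1$ free gates, then by Fact~\ref{f:ax} the gates generate a field of transcendence degree at least $k+1$. This field is algebraic over the $k+1$ listed functions, so they are independent.
\end{proof}

In particular, the coordinates of an exponential curve are algebraically independent. We may therefore treat them as variables and keep only the algebraic relations between the gates. The result is not an ordinary arithmetic circuit. By \eqref{e:monomial}, a single gate can compute a product of fractional powers of all the variables. The next definition describes what we get.

\begin{definition}
A map is \emph{$s$-cheap} near a point if it is computed there by a straight-line program with any number of affine gates and at most $s$ other gates, each an analytic function of at most two inputs.

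An \emph{$s$-cover} of $\C^N$ is a nonempty algebraic set $X\subseteq\C^p$, $p\le s$, with coordinates $(v,\theta,g)\in\C^N\times\C^k\times\C^{p-N-k}$, that near each of its points is the graph $g=\Gamma(v,\theta)$ of an $s$-cheap holomorphic map. It \emph{avoids} a polynomial $D$ if $D(v)\ne0$ everywhere on $X$.
\end{definition}

\begin{proposition}\label{p:transfer}
Let $v(t)$ be an exponential curve and let $h=P/Q$ be a rational function in lowest terms. Suppose that a program, with its randomness fixed, outputs $h(v(t))$ within $s$ operations for uncountably many inputs $t$. Then some $O(s+N)$-cover of $\C^N$ avoids $Q$ and has a coordinate equal to $h(v)$.
\end{proposition}

\paragraph{Second step: a barrier function.}
The cover is closed, so its coordinates must blow up as $v$ approaches a pole of $h$. Their squared norm is then a barrier that keeps $v$ inside any region surrounded by poles. We use this barrier to project onto the set $\ball_r$ of real $3r\times2r$ matrices of operator norm at most one. The third derivative of the squared distance to $\ball_r$ contains matrix multiplication.

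\begin{definition}
A polynomial $D$ on $\C^N$ \emph{encloses} $\ball_r$ if there are
\begin{itemize}
\item a set $\mathcal E\subseteq\C^N$ that is the image of $\R^N$ under an invertible complex affine map,
\item an open semialgebraic set $\Lambda\subseteq\mathcal E$ on whose boundary $D$ vanishes, and
\item a real affine map $\pi=(\pi_1,\pi_2):\mathcal E\to\R^{3r\times2r}\times\R^j$ with $\ball_r=\{B:(B,0)\in\overline{\pi(\Lambda)}\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p:barrier}
If an $s$-cover avoids a polynomial that encloses $\ball_r$, then $s=\Omega(\brank(r))$.
\end{proposition}

Propositions~\ref{p:transfer} and~\ref{p:barrier} are proved in Appendices~\ref{a:transfer} and~\ref{a:barrier}. It remains to locate the poles. From now on $r=\lfloor n/5\rfloor$. For a real $3r\times2r$ matrix $B$, define the $n\times n$ matrix
\[
A(B)=\begin{bmatrix}I&B&0\\B^\T&I&0\\0&0&I\end{bmatrix}.
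\]
It is positive semidefinite exactly when $B\in\ball_r$.

\begin{lemma}\label{l:pole}
Let $y\ne0$. Write $h(A)=y^\T A^{-1}y=P/Q$ in lowest terms, as a function of the off-diagonal entries of a symmetric matrix $A$ with unit diagonal. Then $Q$ encloses $\ball_r$, with $\Lambda$ the set of real positive definite such matrices. Moreover, $h$ has a simple pole along a hypersurface that contains a matrix without zero entries.
\end{lemma}

\begin{proof}
Let $\mathcal E$ consist of the real matrices. Let $\pi_1(A)$ be the block in the position of $B$, and let $\pi_2(A)=A-A(\pi_1(A))$. The condition on $\pi$ holds by the observation above.

The boundary of $\Lambda$ consists of the Gram matrices of unit vectors $u_1,\dots,u_n\in\R^{n-1}$. Let $\kappa$ be the vector of signed maximal minors of $(u_1,\dots,u_n)$, so that $\sum_i\kappa_iu_i=0$. Then $y^\T\kappa$ is analytic on the connected manifold $(S^{n-2})^n$. It is not identically zero. Indeed, choose $i$ with $y_i\ne0$ and any $j\ne i$, let the vectors other than $u_j$ be a basis, and put $u_j=\pm u_i$. Then $y^\T\kappa$ is a nonzero multiple of $y_i\mp y_j$, which is nonzero for one of the signs.

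So on a dense subset of the boundary, $y^\T\kappa\ne0$ and all entries of $A$ are nonzero. At such a point, $\adj A$ is a nonzero multiple of $\kappa\kappa^\T$, and hence $y^\T\adj(A)y\ne0$. The vector $\kappa$ has at least two nonzero entries, so the gradient of $\det A$ in the off-diagonal entries is nonzero too. Thus $h$ has a simple pole there. By continuity, $Q$ vanishes on the whole boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:krr}]
Suppose that a program succeeds within $s$ operations, with positive probability, on a set of positive measure. The polynomials $\|b_i-b_j\|_2^2$, $i<j$, are linearly independent, as their cross terms show. Hence for almost every $b\in\R^{nd}$ their values are linearly independent over $\Q$. By Fubini's theorem in polar coordinates, we can fix such a $b$ and fix the randomness so that the program succeeds on $x=tb$ for uncountably many $t$. We regard it as a program with input $t$, at the price of one multiplication for each coordinate it reads.

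The matrix $A=(K+\lambda I)/(1+\lambda)$ has unit diagonal. Its off-diagonal entries form an exponential curve, with $q_{ij}=-Ct^2\|b_i-b_j\|_2^2$. The output is $h(A)/(1+\lambda)$. By Proposition~\ref{p:transfer}, some $O(s+n^2)$-cover avoids $Q$. By Lemma~\ref{l:pole} and Proposition~\ref{p:barrier}, $s+n^2=\Omega(\brank(r))$. Fact~\ref{f:omega} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:svm}]
On the inputs whose set of support vectors is $S$, the optimality conditions show that \eqref{e:svm} equals $\frac12y_S^\T K_{S,S}^{-1}y_S$. Apply the previous proof to $K_{S,S}$. The additional points do not affect that argument, and there are finitely many sets $S$.

Now let $Y=\operatorname{diag}(y)$. If the off-diagonal entries in each row of $K$ sum to at most $1/4$, then a Neumann series shows that all entries of $(YKY)^{-1}\mathbf1$ are at least $2/3$. This vector is then the optimum, so $k=n$.
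\end{proof}

\section{Hardness proof for kernel PCA}\label{s:pca}

Here the output has no poles, but its own third derivative is hard. We use Lemma~\ref{l:jet} from the appendix: the third derivative of an $s$-cheap function has rank $O(s)$.

\begin{proof}[Proof of Theorem~\ref{t:pca}]
By Newton's identities it suffices to treat $h(K)=\tr(K'^3)$. Restrict to a ray as before, and apply Proposition~\ref{p:transfer} with $Q=1$. Fixing $\theta$ in the cover shows that $h$, as a function of the off-diagonal entries of $K$, is $O(s+n^2)$-cheap near some point.

Expanding $\tr((\Pi K)^3)$ shows that $h(K)-\tr(K^3)$ is a fixed polynomial in $\mathbf1^\T K\mathbf1$, $\mathbf1^\T K^2\mathbf1$ and $\mathbf1^\T K^3\mathbf1$. So this difference is $O(n^2)$-cheap. Hence the third derivative of $\tr(K^3)$ has rank $O(s+n^2)$. Choose three disjoint sets of $\lfloor n/3\rfloor$ indices, and restrict the three arguments to the three off-diagonal blocks between them. This gives a nonzero multiple of $\tr(XYZ)$, so $s+n^2=\Omega(n^\omega)$.
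\end{proof}

\section{Overview of the hardness proof for training the final layer}\label{s:layer}

Theorems~\ref{t:threshold} and~\ref{t:layer} concern decision problems. A program that separates a hypersurface from nearby points must compute a nonzero function that vanishes on it. We obtain a cover by inverting that function. Appendix~\ref{a:decision} proves the following statement. We write $\mathbb T$ for the set of $v\in\C^N$ all of whose coordinates lie in $\rho(\C\setminus\{0\})$.

\begin{proposition}\label{p:decision}
Let $v(t)$ be an exponential curve and let $h=P/Q$ be in lowest terms. Assume that $\rho^{-1}\circ h$ has a simple pole along a hypersurface that meets $\mathbb T$. Let $\zeta(t)$ be real analytic on a bounded open interval $J$ on which $Q(v(t))\ne0$ and $\rho(e^{\zeta(t)})=h(v(t))$.

Suppose that an exponential program with running time at most $s$ accepts $(t,\zeta(t))$ and rejects $(t,\zeta(t)-\delta)$, each with probability at least $2/3$, for all $t\in J$ and $\delta>0$. Then some $O(s+N)$-cover of $\C^{N+1}$ avoids $v_0Q(v)-P(v)$.
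\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:layer}]
Choose reals $\bar a_1,\dots,\bar a_n,\bar b_1,\dots,\bar b_n$ that are algebraically independent over $\Q$. For parameters $(t,\zeta)$, set
\[
a_i=(t\bar a_i,0),\quad b_i=(\bar b_i,0)\quad(i<n),\qquad a_n=(t\bar a_n,\,-\zeta-t\bar a_n\bar b_n),\quad b_n=(\bar b_n,1).
\]
Let $M_{ij}=\sigma(a_i^\T b_j)$ and $\rho(x)=1/(1+x)$. Then $M_{nn}=\rho(e^\zeta)$, which we call $v_0$. The other entries form an exponential curve $v(t)$, with $q_{ij}=-t\bar a_i\bar b_j$.

Write $\det M=v_0Q-P$ and $h=P/Q$. The polynomials $P$ and $Q$ are coprime, because the determinant is irreducible. Also, $P$ is multilinear, hence squarefree, and it vanishes at $v=(\frac12,\dots,\frac12)\in\mathbb T$. So $\rho^{-1}\circ h=(Q-P)/P$ has the required simple pole.

The minor $Q(v(t))$ does not involve $\bar a_n$, and by Lemma~\ref{l:free} it is nonzero at some $t_0$. If $\bar a_n$ were equal to $\bar a_{n-1}$, then $h(v(t_0))$ would equal $M_{n-1,n}\in(0,1)$. So we may take $\bar a_n$ close enough to $\bar a_{n-1}$ that $h(v(t))\in(0,1)$ on an interval $J$ around $t_0$. This defines $\zeta(t)$. For $\zeta=\zeta(t)$, the matrix $M$ has a left null vector $\kappa(t)$ with $\kappa_n=1$, analytic in $t$. Pass to a subinterval on which the signs of its entries are constant, and choose labels with $y_i\kappa_i\ge0$.

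If $\zeta=\zeta(t)$, then $\sum_i|\kappa_i|\,y_if_\alpha(a_i)=0$ for every $\alpha$. So some example has $y_if_\alpha(a_i)\le0$, and \eqref{e:layer} is at least $l(0)$. If $\zeta\ne\zeta(t)$, then $M$ is invertible and \eqref{e:layer} is $0$. Either kind of approximation separates these cases. Proposition~\ref{p:decision} therefore gives an $O(s+n^2)$-cover that avoids the determinant.

Finally, the determinant encloses $\ball_r$. Take $\mathcal E$ to be the Hermitian matrices and $\Lambda$ the positive definite ones. Let $\pi_1(M)$ be the real part of the block in the position of $B$, and let $\pi_2(M)=M-A(\pi_1(M))$. Proposition~\ref{p:barrier} gives $s+n^2=\Omega(n^\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
Use a ray as in the proof of Theorem~\ref{t:krr}, with $t\in(1,2)$, $\rho(x)=x/(1+\lambda)$ and $z=\rho(e^\zeta)/(1+\lambda)$. The program decides whether $h(A)\le\rho(e^\zeta)$. By Lemma~\ref{l:pole} and Proposition~\ref{p:decision}, some $O(s+n^2)$-cover avoids $D=v_0Q-P$.

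Let $\Lambda'=\{(A,v_0):A\in\Lambda,\ v_0>h(A)\}$, and let $(A,v_0)$ be a boundary point of $\Lambda'$. If $A\in\Lambda$, then $v_0=h(A)$. Otherwise $Q(A)=0$. In that case $P=hQ$ vanishes at $A$ as well, because $0<h<v_0$ on $\Lambda'$. In both cases $D=0$. So $D$ encloses $\ball_r$, using the map $\pi$ of Lemma~\ref{l:pole} and ignoring $v_0$. Apply Proposition~\ref{p:barrier}.
\end{proof}

\section{Hardness proof for gradient computation}\label{s:grad}

\begin{proof}[Proof of Theorem~\ref{t:grad}]
As observed in~\cite{BIS17}, the entries of the gradient at $\alpha=0$ sum to $l'(0)$ times a sum of activations, here
\[
S=\sum_{i,j}\frac{y_i}{1+E_{ij}},\qquad E_{ij}=e^{-a_i^\T b_j}.
\]
Suppose that the theorem fails. The polynomials $a_i^\T b_j$ are linearly independent, so we can restrict to a ray on which the $E_{ij}$ form an exponential curve. Some path then computes $S$ for uncountably many $t$, and hence identically near a point, with fewer than $nm$ calls to elementary functions. Each call contributes at most one free gate.

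Append gates for all the $E_{ij}$ at the \emph{end} of this path. Their exponents span a space of dimension $nm$ over $\Q$ modulo constants, so at least one appended gate is free. Let $\theta$ be its output. By Lemma~\ref{l:free}, the derivation $\partial=\theta\,\partial/\partial\theta$ is defined on the field generated by $t$ and the free outputs. It extends to all gates, and it kills the gates of the original path. By \eqref{e:monomial}, $\partial E_{ij}=c_{ij}E_{ij}$ for rational numbers $c_{ij}$, and these are not all zero. Therefore
\[
0=\partial S=-\sum_{i,j}\frac{y_ic_{ij}E_{ij}}{(1+E_{ij})^2}.
\]
This contradicts the algebraic independence of the $E_{ij}$.
\end{proof}

\section{Conclusions}

In the real-number model, exact Gaussian kernel ridge regression and kernel PCA have the same exponent as matrix multiplication, in every dimension $d\le n$. Kernel SVMs and the final layer of a sigmoid network are at least as hard. Low dimension does not help, and neither does drawing the data from a distribution with a density.

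The main open problem is finite precision. Our arguments do not give a bound for any fixed $\eps>0$ on well-conditioned inputs. We also do not know whether Theorems~\ref{t:threshold} and~\ref{t:layer} extend to programs with logarithms and square roots. Finally, we have no matching upper bound for SVMs or for the hinge loss. In our model that would require a strongly polynomial algorithm for these problems.

\appendix

\section{Preliminaries}

\begin{lemma}\label{l:jet}
Let $f$ be computed near a point, over $\R$ or $\C$, by affine gates and $s$ analytic gates with at most $b$ inputs each. Then $D^3f$ has rank at most $3b^2s$ at that point.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the span of the bilinear forms $Dg\otimes Dg'$, where $g$ and $g'$ are inputs of the same non-affine gate. It is spanned by at most $b^2s$ forms of rank one. Let $\mathcal S$ be the span of all products of a member of $\mathcal Q$ in two arguments with a linear form in the remaining argument. Every member of $\mathcal S$ has rank at most $3b^2s$.

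We claim that each gate has its second derivative in $\mathcal Q$ and its third derivative in $\mathcal S$. Affine gates preserve this. For a gate $\varphi(g_1,\dots,g_b)$, the chain rule writes the second derivative as a combination of the forms $D^2g_i$ and $Dg_i\otimes Dg_j$. It writes the third derivative as a combination of $D^3g_i$, $D^2g_i\otimes Dg_j$ and $Dg_i\otimes Dg_j\otimes Dg_k$, up to the order of the arguments. The claim follows by induction.
\end{proof}

We use the following standard facts about semialgebraic sets~\cite{BCR98}. Anything defined from them by a first-order formula is semialgebraic. Semialgebraic selections exist. For each $k$, a semialgebraic function is $C^k$ outside a set of lower dimension. The frontier $\overline\Sigma\setminus\Sigma$ has smaller dimension than $\Sigma$.

Call a semialgebraic function on $\R^N$ \emph{$R$-simple} if, on a dense open set, it is $C^3$ and its third derivative has border rank at most $R$. By continuity, the bound then holds on every open set on which the function is $C^3$.

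\begin{lemma}\label{l:limit}
Let $f_\mu(W)$ be semialgebraic in $(\mu,W)\in(0,1)\times\R^N$, and let each $f_\mu$ be $R$-simple. If $f_\mu$ converges pointwise to a real-valued function $f$ as $\mu\downarrow0$, then $f$ is $R$-simple.
\end{lemma}

\begin{proof}
There is a semialgebraic set $\Sigma$ of dimension at most $N$ outside which $f_\mu(W)$ is jointly $C^4$ and each $\partial_\mu\partial_W^\beta f_\mu$, $|\beta|\le3$, has locally constant sign. The closure of $\Sigma$ meets $\{0\}\times\R^N$ in dimension less than $N$. So every ball contains a smaller ball $U$ such that $(0,\mu_0)\times U$ misses $\Sigma$ for some $\mu_0>0$.

On $U$, each $\partial^\beta f_\mu$ is monotone in $\mu<\mu_0$. It therefore converges to a semialgebraic function $g_\beta$ with values in $[-\infty,\infty]$. After shrinking $U$, each $g_\beta$ is either finite and continuous or identically $\pm\infty$. By Dini's theorem the convergence is locally uniform.

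We show by induction on $|\beta|$ that $g_\beta=\partial^\beta f$. If $\partial^\beta f_\mu$ converges locally uniformly to a finite limit, then by the mean value theorem its partial derivatives cannot tend locally uniformly to $\pm\infty$. So they converge to the partial derivatives of the limit. Thus $D^3f_\mu\to D^3f$ on $U$, and the bound on the border rank passes to the limit.
\end{proof}

\section{From exact programs to covers}\label{a:transfer}

\begin{proof}[Proof of Proposition~\ref{p:transfer}]
Uncountably many of the good inputs follow the same path. One of them, $t_0$, is an accumulation point of the others. So the gates of this path are holomorphic near $t_0$, and the output equals $h(v(t))$ identically. Put $O(N)$ gates at the start that compute $q_\ell(t)$, $E_\ell=e^{q_\ell(t)}$ and $v_\ell=\rho(E_\ell)$. The gates $E_\ell$ are free. Let $k$ be the total number of free gates.

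Introduce a complex variable for $t$ and one for each gate. Introduce also a variable $\bar g$, with the equation $g\bar g=1$, for every divisor $g$ and for the member $g=w_r$ of every free pair. Impose the following equations:
\begin{itemize}
\item for a constant or arithmetic gate, its defining equation, with division by $g$ written as multiplication by $\bar g$;
\item for a bound $\log$ gate, equation \eqref{e:bound};
\item for a bound $\exp$ gate, equation \eqref{e:monomial}, with negative powers written using $\bar w_r$;
\item for a free gate, no equation.
\end{itemize}
Let $Z\subseteq\C^p$ be the solution set, where $p=O(s+N)$.

Apart from $t$ and the free outputs, each variable satisfies one equation in itself and earlier variables. The derivative of that equation in that variable is nonzero on $Z$; for \eqref{e:monomial} this holds because the right side is nonzero. So $Z$ is smooth of pure dimension $k+1$, and locally it is a graph over $t$ and the free outputs. We may use $v_\ell$ in place of $E_\ell$ as a local coordinate, since $\rho$ is a M\"obius map. Let $\theta$ consist of $t$ and the remaining free outputs.

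The graph map is $O(s+N)$-cheap. Indeed, \eqref{e:bound} is affine. For \eqref{e:monomial}, compute a local logarithm of each $w_r$ once. Each bound $\exp$ gate is then the exponential of an affine combination of these logarithms.

The actual values of the gates trace out a curve in $Z$. Let $X$ be its Zariski closure. This set is irreducible, because holomorphic germs form an integral domain. By Lemma~\ref{l:free} it has dimension $k+1$. Hence $X$ is a connected component of $Z$, and so it is an $O(s+N)$-cover.

The output coordinate $g$ satisfies $gQ(v)=P(v)$ on the curve, and therefore on $X$. Suppose that $Q(v)=0$ at a point of $X$. The projection of $X$ to $v$ is an open map. So $P$ vanishes on a nonempty open piece of the hypersurface $Q=0$, which contradicts coprimality.
\end{proof}

\section{From covers to matrix multiplication}\label{a:barrier}

\begin{proof}[Proof of Proposition~\ref{p:barrier}]
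Let $X$ be the cover, and let $\mathcal E$, $\Lambda$ and $\pi$ be as in the definition of enclosing. Put
\[
Y=\{x\in X: v(x)\in\Lambda\}.
\]
This set is semialgebraic. It is \emph{closed}, because $v(X)$ misses the boundary of $\Lambda$.

The set $v(X)$ is open and nonempty, and it is constructible by Chevalley's theorem. So it contains the complement of a hypersurface. A nonzero polynomial cannot vanish on an open subset of $\mathcal E$. Hence $v(Y)$ is dense in $\Lambda$.

For $\mu,\tau>0$ and $W\in\R^{3r\times2r}$, define
\[
V_{\mu,\tau}(W)=\min_{x\in Y}\ \frac12\|\pi_1(v(x))-W\|_F^2+\frac1\tau\|\pi_2(v(x))\|_2^2+\mu\|x\|_2^2 .
\]
The minimum is attained, since $Y$ is closed and the last term is coercive. The function is semialgebraic in $(\mu,\tau,W)$.

\paragraph{Step 1: $V_{\mu,\tau}$ is $O(s)$-simple.}
Choose a minimizer semialgebraically as a function of $W$. It is $C^3$ on a dense open set, and we work near a point of that set. Near the minimizer, $Y$ is the graph of $\Gamma$ over an open subset of $\mathcal E\times\C^k$. Let $\xi$ be real affine coordinates on this space. Up to a quadratic polynomial in $W$ alone, the objective is
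\[
\Psi(\xi)-\langle L\xi,W\rangle ,
\]
where $L$ is linear and $\Psi$ is a quadratic polynomial plus $\mu\|\Gamma(\xi)\|_2^2$. Each complex gate of $\Gamma$ amounts to two real gates with at most four inputs, and $\Gamma$ has at most $s$ outputs. By Lemma~\ref{l:jet}, $D^3\Psi$ has rank $O(s)$.

The minimizer $\xi(W)$ is a critical point, so $D\Psi[w]=\langle Lw,W\rangle$ for all $w$. Write $\xi'$ and $\xi''$ for its derivatives. Differentiating this identity once and twice gives
\[
D^2\Psi[\xi'a,w]=\langle Lw,a\rangle,\qquad D^3\Psi[\xi'b,\xi'c,w]+D^2\Psi[\xi''[b,c],w]=0 .
\]
Since $\xi(W)$ is critical, $DV_{\mu,\tau}[a]=-\langle L\xi(W),a\rangle$ up to terms affine in $W$. Therefore
\[
D^3V_{\mu,\tau}[a,b,c]=-\langle L\xi''[b,c],a\rangle=-D^2\Psi[\xi'a,\xi''[b,c]]=D^3\Psi[\xi'a,\xi'b,\xi'c].
\]
This is a linear substitution into $D^3\Psi$. So it has rank $O(s)$, with a constant that does not depend on $\mu$ or $\tau$.

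\paragraph{Step 2: removing the barrier.}
Since $v(Y)$ is dense in $\Lambda$, as $\mu\downarrow0$ the function $V_{\mu,\tau}$ converges pointwise to
\[
V_\tau(W)=\min\Bigl\{\tfrac12\|B-W\|_F^2+\tfrac1\tau\|\eta\|_2^2:\ (B,\eta)\in\overline{\pi(\Lambda)}\Bigr\}.
\]
As $\tau\downarrow0$, the minimizers here stay bounded and $\eta\to0$. So $V_\tau$ converges pointwise to $V(W)=\frac12\dist_F(W,\ball_r)^2$. Applying Lemma~\ref{l:limit} twice shows that $V$ is $O(s)$-simple.

\paragraph{Step 3: finding the matrix product.}
The projection onto $\ball_r$ truncates the singular values at one. So if all $2r$ singular values of $W$ exceed one, then
\[
V(W)=\tfrac12\|W\|_F^2-\tr\bigl((W^\T W)^{1/2}\bigr)+r,
\]
which is analytic. For small $r\times r$ matrices $Z,U_1,U_2$, take
\[
W=2\begin{bmatrix}I+S\\U\end{bmatrix},\qquad S=\begin{bmatrix}0&Z\\Z^\T&0\end{bmatrix},\qquad U=\begin{bmatrix}U_1&U_2\end{bmatrix}.
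\]
Then
\[
\tr\bigl((W^\T W)^{1/2}\bigr)=2\tr\bigl(((I+S)^2+U^\T U)^{1/2}\bigr)=2\tr(I+S)+\tr\bigl((I+S)^{-1}U^\T U\bigr)+O(\|U\|^4).
\]
The cubic term is $-\tr(SU^\T U)=-2\tr(ZU_2^\T U_1)$. Restrict the three arguments of $D^3V$ at $S=0$, $U=0$ to the directions $Z$, $U_2$ and $U_1$. The result is a nonzero multiple of the matrix multiplication form. Hence $\brank(r)=O(s)$.
\end{proof}

\section{From decision programs to covers}\label{a:decision}

\begin{proof}[Proof of Proposition~\ref{p:decision}]
We call $\{(t,\zeta(t)):t\in J\}$ \emph{the curve}. We also write $D=v_0Q-P$, and we let $F(E_1,\dots,E_N)=\rho^{-1}(h(\rho(E_1),\dots,\rho(E_N)))$.

\paragraph{Step 1: a gate that vanishes on the curve.}
The \emph{test values} of a path are the gates whose signs are tested, together with $g-\lfloor g\rfloor$ for each floor. We claim that some path has a test value that vanishes on the curve near one of its points, but does not vanish identically near that point.

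Suppose not, and fix the randomness. There are countably many paths, and an analytic function has countably many isolated zeros. So for all but countably many $t$, every test value on the path of $(t,\zeta(t))$ is either nonzero at that point or identically zero near it. Then $(t,\zeta(t)-\delta)$ follows the same path for all small $\delta$. Now take $t$ uniform in $J$, and run the program on both inputs with the same randomness. By dominated convergence, the probability that the answers differ tends to $0$ as $\delta\to0$. By assumption it is at least $1/3$. This proves the claim. Call the test value $g$.

\paragraph{Step 2: making the gate rational.}
Put gates at the start of the path that compute $E_\ell=e^{q_\ell(t)}$ for $1\le\ell\le N$, then $E_0=e^\zeta$, and then all $v_\ell=\rho(E_\ell)$. Classify the $\exp$ gates as free or bound by their restrictions to the curve.

The gates $E_1,\dots,E_N$ are free, and so is $E_0$. Indeed, on the curve $E_0=F(E_1,\dots,E_N)$. If $E_0$ were bound, then by \eqref{e:monomial} and algebraic independence a power of $F$ would be a monomial. This is impossible, since $F$ has a pole at a point with nonzero coordinates.

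We may assume that each relation \eqref{e:bound} that precedes $g$ holds identically in $(t,\zeta)$, and not only on the curve. Otherwise, take the first one that does not, and replace $g$ by the difference of its two sides. This costs $O(s+N)$ gates. Discard everything after $g$.

Number the free gates $0,\dots,k$, with $E_\ell$ as gate $\ell$. Let $\nu$ be a common denominator of all the coefficients $c_r$, and put $\eta_r=e^{u_r/\nu}$. Replace free gate $r$ by $\eta_r^\nu$, and replace each bound gate by $e^c\prod_r\eta_r^{\nu c_r}$. The path becomes an arithmetic program in the $k+3$ variables $(t,\zeta,\eta_0,\dots,\eta_k)$. Let $\mathcal U$ be the Zariski open set on which all $\eta_r$ and all divisors are nonzero. The program computes a regular function $G$ on $\mathcal U$. This function is not identically zero, because it specializes to $g$. It vanishes on the lift of the curve to $\mathcal U$.

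\paragraph{Step 3: $G$ vanishes wherever $D$ does.}
Let $H=\{D(v_0,v)=0\}\subseteq\mathcal U$, where $v_\ell=\rho(\eta_\ell^\nu)$. We first show that $H$ is irreducible. On $\mathcal U$, the map from $(\eta_0,\dots,\eta_N)$ to $(v_0,v)$ is unramified. Since $P$ and $Q$ are coprime, the set $P=Q=0$ has codimension at least two. So no component of $H$ is defined by the variables $\eta_1,\dots,\eta_N$ alone. The components therefore correspond to the irreducible factors of
\[
\eta_0^\nu-F(\eta_1^\nu,\dots,\eta_N^\nu)
\]
over $\C(\eta_1,\dots,\eta_N)$. The simple pole of $F$ remains simple after the substitution, because it meets $\mathbb T$. By Eisenstein's criterion, applied to the reciprocal polynomial at this pole, there is only one factor.

The lifted curve lies in $H$, which has dimension $k+2$. Along the curve, all $u_r$ and $e^{u_r}$ are rational functions of $(t,\zeta,\eta)$. By Fact~\ref{f:ax}, applied to the $k+1$ free gates, the Zariski closure of the lifted curve has dimension at least $k+2$. So the lifted curve is Zariski dense in $H$, and $G$ vanishes on $H$.

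\paragraph{Step 4: the cover.}
For each point of $\mathcal U$ with $G\ne0$, list its coordinates, the values of all gates, and the inverses of $G$, of the $\eta_r$ and of the divisors. These lists form a nonempty algebraic set $X$ with $O(s+N)$ coordinates. Locally, $X$ is a graph over $(v_0,v)$ and $\theta=(t,\zeta,\eta_{N+1},\dots,\eta_k)$. Indeed, for $\ell\le N$, $\eta_\ell$ is a branch of $\rho^{-1}(v_\ell)^{1/\nu}$. The monomials can be computed from local logarithms of the $\eta_r$, as in Appendix~\ref{a:transfer}. So $X$ is an $O(s+N)$-cover of $\C^{N+1}$, and by Step 3 it avoids $D$.
\end{proof}

\end{document}
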